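# The denominator identities for basic Lie superalgebras via partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik, Kac, Möseneder Frajria and Papi proved denominator identities for basic classical Lie superalgebras with an arbitrary set of positive roots. Their proof reduces, by two kinds of moves on arc diagrams, to the Kac–Wakimoto–Gorelik identity. We give a short direct proof that uses neither that identity nor the moves. It consists of one Lagrange interpolation and one expansion of a product, and it covers the exceptional superalgebras. The Kac–Wakimoto–Gorelik identity is obtained as a special case.

## 1. The theorem

Let $\mathfrak g$ be a Lie superalgebra of basic classical type and defect $d$, with $A(d-1,d-1)$ replaced by $gl(d|d)$. Let $\Delta^+=\Delta_0^+\sqcup\Delta_1^+$ be any set of positive roots, $W$ the Weyl group, and

$$
\rho=\tfrac12\sum_{\Delta_0^+}\alpha-\tfrac12\sum_{\Delta_1^+}\alpha,\qquad
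R=\frac{\prod_{\Delta_0^+}(1-e^{-\alpha})}{\prod_{\Delta_1^+}(1+e^{-\alpha})},\qquad
\check R=\frac{\prod_{\Delta_0^+}(1-e^{-\alpha})}{\prod_{\Delta_1^+}(1-e^{-\alpha})}.
$$

Recall that $W$ acts on $e^\rho R$ by the sign character $\operatorname{sgn}$, and on $e^\rho\check R$ by a character $\operatorname{sgn}'$. For an even root $\alpha$, one has $\operatorname{sgn}'(s_\alpha)=-1$ exactly when $\alpha/2$ is not a root.

### Root data

We use the standard description of the roots [K]. The identities below depend only on the roots, their parities and the action of $W$. So we may ignore centres and treat $D(2,1,\alpha)$ as $osp(4|2)$. If $d=0$, put $W^\sharp=W$. For $d\ge1$ the cases are as follows.

*Classical types.* There are $n=m+d$ orthogonal *letters* $\xi_1,\dots,\xi_n$, with *signs* $s_i=(\xi_i,\xi_i)=\pm1$. Of these, $m\ge d$ have sign $+$ and are called $\epsilon$'s, and $d$ have sign $-$ and are called $\delta$'s. Put $r=m-d$.

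Given $\Delta^+$, we can order the letters, and for $osp$ replace some by their negatives, so that the positive roots are:

- $\xi_i-\xi_j$ for $i<j$;
- for $osp$, also $\xi_i+\xi_j$ for $i<j$, and the multiples of letters listed below.

| $\mathfrak g$ | multiples of letters | type of $W^\sharp$ | $[W:W^\sharp]$ | $c$ |
|---|---|---|---|---|
| $gl(m\vert d)$ | none | $A_{m-1}$ | $d!$ | $-r/2$ |
| $osp(2m+1\vert 2d)$ | $\epsilon,\ \delta,\ 2\delta$ | $B_m$ | $2^dd!$ | $0$ |
| $osp(2d+1\vert 2m)$ | $\epsilon,\ 2\epsilon,\ \delta$ | $C_m$ | $2^dd!$ | $0$ |
| $osp(2m\vert 2d)$, $m>d$ | $2\delta$ | $D_m$ | $2^dd!$ | $-1/2$ |
| $osp(2d\vert 2m)$ | $2\epsilon$ | $C_m$ | $2^{d-1}d!$ | $1/2$ |

Here $W^\sharp$ is the factor of $W$ acting on the $\epsilon$'s, and $c$ is a constant used in §2. A root is odd exactly when it is isotropic or its double is a root. The roots $\xi_i-\xi_{i+1}$ are simple.

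*Types $F(4)$ and $G(3)$.* The even roots are $\pm2\delta$, with $2\delta$ positive, together with a root system of type $B_3$ or $G_2$ respectively. The Weyl group of the latter is $W^\sharp$, and $[W:W^\sharp]=2$. The isotropic roots are $\pm(\delta-u)$, where $u$ runs over the 8 spin weights of $B_3$ or the 6 short roots of $G_2$. In $G(3)$ there are also the odd roots $\pm\delta$.

### Arc diagrams

In the classical types, an *arc* is a root $\gamma=\xi_a-\xi_b$ with $a<b$, $s_a=-s_b$ and $s_a+s_{a+1}+\dots+s_b=0$. An *arc diagram* is a set $S$ of $d$ arcs that neither cross nor share endpoints.

The $r$ letters that are not endpoints are called *free*. They are all $\epsilon$'s, so none lies under an arc. Hence the interval $[a,b]$ of an arc $\gamma\in S$ is filled by

$$h_\gamma=\frac{b-a+1}{2}=\frac{\operatorname{ht}\gamma+1}{2}$$

arcs, namely the $\beta\in S$ with $\beta\le\gamma$. Put

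$$[\![\gamma]\!]=s_a\sum_{i=a}^b s_i\xi_i=\sum_{\beta\in S,\ \beta\le\gamma}\pm\beta .$$

The sign is $+$ exactly when the left ends of $\beta$ and $\gamma$ have the same sign.

For $F(4)$ and $G(3)$, an arc diagram means a set $S=\{\gamma\}$ with $\gamma$ simple and isotropic. Then $h_\gamma=1$ and $[\![\gamma]\!]=\gamma$. For $d=0$ it means $S=\emptyset$.

**Theorem** ([GKMP, Theorem 1.1]). *Let $S$ be any arc diagram for $\Delta^+$, and put $C=[W:W^\sharp]\big/\prod_{\gamma\in S}h_\gamma$. Then*

$$
C\,e^\rho R=\sum_{w\in W}\operatorname{sgn}(w)\,w\!\left(\frac{e^\rho}{\prod_{\gamma\in S}\bigl(1+(-1)^{h_\gamma+1}e^{-[\![\gamma]\!]}\bigr)}\right),\tag{1}
$$

$$
C\,e^\rho\check R=\sum_{w\in W}\operatorname{sgn}'(w)\,w\!\left(\frac{e^\rho}{\prod_{\gamma\in S}\bigl(1-e^{-[\![\gamma]\!]}\bigr)}\right).\tag{2}
$$

*Moreover, every $\Delta^+$ has an arc diagram $S$ with $[\![\gamma]\!]\in\mathbb Z_{\ge0}\Delta^+$ for all $\gamma\in S$.*

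These definitions of $S$ and $[\![\gamma]\!]$ are those of [GKMP, Definition 3.1 and (3.1)], with which the theorem is proved there. The introduction of [GKMP] words them differently, and for $osp$ the two wordings are not quite equivalent. In §3 we extend the theorem to the additional sets allowed by that wording, and show where its literal reading must be corrected.

### Earlier work, and what is new

When $S$ consists of simple roots, the identities were formulated by Kac and Wakimoto as sums over $W^\sharp$. They proved them in defect one by representation theory [KW]. Gorelik [G] proved them in general. Her proof classifies the pairs formed by $S$ and the set of simple roots up to certain moves, and checks supports and skew-invariance of series case by case.

The proof in [GKMP] assumes this Kac–Wakimoto–Gorelik (KWG) identity. It transforms an arbitrary diagram into a simple one by odd reflections and interval reflections, and uses KWG again to control each interval reflection. I know of no other proof of the full theorem. For $gl(m|d)$, Moens and Van der Jeugt [MV] identified the KWG identity with a Cauchy–Vandermonde determinant. Chmutov, Hoyt and Reif [CHR] recovered denominator identities for certain positive systems of $gl(m|d)$ from the Su–Zhang character formula.

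The contribution of this paper is the proof.

- The main new point is that the $W^\sharp$-form of the identity is the partial fraction expansion of $e^\rho\check R$ in the variables $e^{\delta}$. This holds for every type and every diagram. It is identity (A) below, which is the superdenominator formula of [GKMP, Proposition 1.2] and contains KWG.
- Each factor $h_\gamma$ comes from expanding one product, in identity (B) below. The cancellation used is the idea behind [GKMP, Lemma 3.5]. Applying it directly to the given diagram removes the need for both kinds of reflections.

Besides the basic structure of root spaces, we use two textbook facts. The first is Weyl's denominator formula for an ordinary reduced root system, in the form $\sum_w w\prod_{\alpha>0}(1-e^{-\alpha})^{-1}=1$. The second is that, in a finite reflection group, the pointwise stabilizer of a set of vectors is generated by the reflections it contains [H, Theorem 1.12].

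## 2. The proof

### 2.1. Preliminaries

Write

$$\mathcal D=e^\rho\check R,\qquad \langle\alpha\rangle=e^{\alpha/2}-e^{-\alpha/2},\qquad \mathcal A_Hf=\sum_{w\in H}\operatorname{sgn}'(w)\,wf .$$

Dividing by $\mathcal D$ turns (2) into

$$\sum_{w\in W} w\Bigl(\check R^{-1}\prod_{\gamma\in S}\bigl(1-e^{-[\![\gamma]\!]}\bigr)^{-1}\Bigr)=C .$$

All exponents here lie in the root lattice. The *parity automorphism*, which multiplies $e^\alpha$ by $-1$ for odd roots and by $1$ for even roots, commutes with $W$. It exchanges $\check R$ and $R$, and it multiplies $e^{-[\![\gamma]\!]}$ by $(-1)^{h_\gamma}$. So (1) and (2) are equivalent.

For a root system with no isotropic roots, $R$ equals $\prod(1-e^{-\alpha})$ over the positive roots $\alpha$ such that $\alpha/2$ is not a root. Weyl's formula and the parity automorphism then give

$$\sum_{w\in W}w(\check R^{-1})=1.\tag{3}$$

This settles the case $d=0$. From now on $d\ge1$.

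In every type the roots lie in $E\oplus\mathbb Z\delta_1\oplus\dots\oplus\mathbb Z\delta_d$. Here $E$ is the real span of the $\epsilon$'s, or of the system $B_3$ or $G_2$. The group $W^\sharp$ is the Weyl group of $\Delta\cap E$, and it fixes each $\delta_j$. The isotropic roots are

$$\pm(\delta_j-u),\qquad 1\le j\le d,\quad u\in\Omega,$$

where $\Omega\subset E$ is a single $W^\sharp$-orbit. For $gl$ it consists of the $\epsilon$'s, and for $osp$ of the $\pm\epsilon$'s.

Number the arcs $\gamma_1,\dots,\gamma_d$ so that $h_{\gamma_1}\le\dots\le h_{\gamma_d}$. Number the $\delta$'s so that $\gamma_j=\pm(\delta_j-\mu_j)$ with $\mu_j\in\Omega$. Put

$$
\nu=\rho+\sum_{\gamma\in S}\Bigl([\![\gamma]\!]-\frac\gamma2\Bigr),\qquad
T=\frac{e^\nu}{\prod_{\gamma\in S}\langle\gamma\rangle},\qquad
T_0=\frac{e^\rho}{\prod_{\gamma\in S}(1-e^{-[\![\gamma]\!]})}.
$$

We shall prove

$$\mathcal A_{W^\sharp}T=\mathcal D,\tag{A}$$

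$$\mathcal A_WT=\Bigl(\prod_{\gamma\in S}h_\gamma\Bigr)\mathcal A_WT_0.\tag{B}$$

By (A) we have $\mathcal A_WT=[W:W^\sharp]\,\mathcal D$, so (A) and (B) together give (2).

### 2.2. The quotient $\mathcal D/T$

**Lemma 1.** *In the classical types, suppose $\xi_i$ is not free. Then $(\nu,\xi_i)=c+r_i$, where $r_i$ is the number of free letters to the right of $\xi_i$.*

*Proof.* Summing the positive roots gives

$$(\rho,\xi_i)=c+\frac{s_i}{2}+\sum_{j>i}s_j.\tag{4}$$

The free letters contribute $r_i$ to the right side. The two endpoints of an arc $\gamma=\xi_a-\xi_b$ together contribute $-s_a$ if $a<i<b$, $-s_a/2$ if $i\in\{a,b\}$, and $0$ otherwise. In each case this equals $-([\![\gamma]\!]-\gamma/2,\xi_i)$. ∎

Let $K$ be the field generated over $\mathbb Q$ by the $e^v$ with $v\in E$, and put $y_j=e^{\delta_j}$. With $\theta=\sum_{\gamma\in S}([\![\gamma]\!]-\gamma)\in\mathbb ZS$, we have

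$$
P:=\frac{\mathcal D}{T}
=e^{-\nu}\,\frac{\prod_{\Delta_0^+}\langle\alpha\rangle}{\prod_{\Delta_1^+\setminus S}\langle\alpha\rangle}
=e^{-\theta}\,\frac{\prod_{\Delta_0^+}(1-e^{-\alpha})}{\prod_{\Delta_1^+\setminus S}(1-e^{-\alpha})}
\ \in K(y_1,\dots,y_d).\tag{5}
$$

**Lemma 2.** *As a function of $y_j$, $P$ has no pole at $0$ or $\infty$.*

*Proof.* Write $\alpha_j$ and $\nu_j$ for the coefficients of $\delta_j$ in $\alpha$ and $\nu$. The factor $\langle\alpha\rangle$ has a pole of order $|\alpha_j|/2$ at both $0$ and $\infty$. So we must show that $|\nu_j|\le\kappa$, where

$$2\kappa=\sum_{\Delta_1^+\setminus S}|\alpha_j|-\sum_{\Delta_0^+}|\alpha_j| .$$

For $gl$ we have $2\kappa=(m-1)-(d-1)$. For $osp$ we have $2\kappa=(2m-1)-2(d-1)-(1-2c)$, where the last term comes from the multiples of $\delta_j$. In both cases $\kappa=c+r$. Lemma 1 gives $c\le-\nu_j\le c+r$, and $c\ge-(c+r)$ in every row of the table.

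For $F(4)$ put $k=2$, and for $G(3)$ put $k=1$. Let $p$ and $q$ count the isotropic roots in $\Delta^+\setminus S$ with $\delta$-coefficient $1$ and $-1$ respectively. Then

$$2\nu_1=q-(p-k),\qquad 2\kappa=q+(p-k).$$

For each $u\in\Omega$, at least one of $\delta\pm u$ is positive. Hence $p\ge|\Omega|/2-1\ge k$, as required. ∎

Let $\Delta_S$ be the system of roots in $E$ orthogonal to all the $\mu_j$. It has no isotropic roots. Its Weyl group $W_S$ is the stabilizer of $\mu=(\mu_1,\dots,\mu_d)$ in $W^\sharp$. Let $\check R_S$ be the product $\check R$ formed from $\Delta_S\cap\Delta^+$.

The next lemma is the familiar cancellation underlying the Duflo–Serganova functor; compare [HR].

**Lemma 3.** *The value of $P$ at $(y_1,\dots,y_d)=(e^{\mu_1},\dots,e^{\mu_d})$ is $\check R_S$.*

*Proof.* The substitution sets $e^\gamma=1$ for all $\gamma\in S$, so it sends $e^{-\theta}$ to $1$. No factor in the last expression of (5) vanishes, because the only roots in $\mathbb ZS$ are those in $\pm S$.

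The root $\gamma=\gamma_1$ is simple. Let $\alpha$ be a positive root with $(\alpha,\gamma)\ne0$. Since $\alpha$ involves a simple root other than $\gamma$, all roots in $\alpha+\mathbb Z\gamma$ are positive.

Equally many of them are even and odd. To see this, take root vectors $x,x'$ for $\gamma,-\gamma$. On $\bigoplus_k\mathfrak g_{\alpha+k\gamma}$, the odd operator $\operatorname{ad}x$ has square zero. Its anticommutator with $\operatorname{ad}x'$ is a nonzero scalar, proportional to $(\alpha,\gamma)$. So $\operatorname{ad}x$ is exact, and the even and odd parts of this space have equal dimension.

The factors belonging to these roots therefore cancel when $e^\gamma=1$. What remains comes from the positive roots orthogonal to $\gamma$ and different from $\gamma$. For $F(4)$ and $G(3)$ none of these is isotropic, since $d=1$, so they form $\Delta_S\cap\Delta^+$. In the classical types they are the positive roots obtained by deleting the two letters of $\gamma$. In that system $\gamma_2$ is simple, and we repeat the argument until only the free letters remain. ∎

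### 2.3. Proof of (A)

Consider

$$F=P\prod_{j=1}^d\ \prod_{u\in\Omega\setminus\{\mu_j\}}(y_j-e^u).$$

The product clears the isotropic denominators in (5). Each remaining denominator $1-e^{-\alpha}$ divides the numerator factor $1-e^{-2\alpha}$. So $F$ is a Laurent polynomial in the $y_j$ over $K$. By Lemma 2, it is a polynomial of degree less than $|\Omega|$ in each $y_j$.

Lagrange interpolation in each variable, at the nodes $e^u$ with $u\in\Omega$, gives

$$
\frac{P}{\prod_j(y_j-e^{\mu_j})}=\sum_{\omega\in\Omega^d}\frac{b_\omega}{\prod_j(y_j-e^{\omega_j})},
\qquad
b_\omega=\frac{F(e^{\omega_1},\dots,e^{\omega_d})}{\prod_j\prod_{u\ne\omega_j}(e^{\omega_j}-e^u)}\in K.
$$

Multiply by $T\prod_j(y_j-e^{\mu_j})$, which is an element of $K$ times a monomial $M$ in the $y_j^{\pm1/2}$. We obtain

$$
\mathcal D=\sum_{\omega\in\Omega^d}\mathcal D_\omega,\qquad
\mathcal D_\omega\in K\cdot\frac{M}{\prod_j(y_j-e^{\omega_j})}.
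$$

This expansion has three properties.

1. **$\mathcal D_\mu=T\check R_S$.** Indeed, $b_\mu=\check R_S$ by Lemma 3.

2. **$\operatorname{sgn}'(w)\,w\mathcal D_\omega=\mathcal D_{w\omega}$ for $w\in W^\sharp$.** The expansion is unique, because the fractions $1/\prod_j(y_j-e^{\omega_j})$ are linearly independent over $K$. The element $w$ preserves $K$, fixes $M$ and the $y_j$, and multiplies $\mathcal D$ by $\operatorname{sgn}'(w)$.

3. **$\mathcal D_\omega=0$ unless $\omega\in W^\sharp\mu$.** For $d=1$ the orbit $W^\sharp\mu$ is all of $\Omega$. In the classical types it consists of all $\omega$ with $\omega_i\ne\pm\omega_j$ for $i\ne j$; in the fourth row of the table this uses $m>d$. If $\omega_i=\pm\omega_j$, then $\delta_i\mp\delta_j$ is an even root, and its factor in $F$ makes $b_\omega=0$.

By properties 1 and 2,

$$\operatorname{sgn}'(w)\,wT=\mathcal D_{w\mu}\cdot w(\check R_S^{-1})\qquad(w\in W^\sharp).$$

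By (3) applied to $\Delta_S$, the sum of these terms over a coset $wW_S$ is $\mathcal D_{w\mu}$. Summing over all cosets and using property 3 gives $\mathcal A_{W^\sharp}T=\mathcal D$. ∎

### 2.4. Proof of (B)

For $F(4)$ and $G(3)$ we have $T=T_0$. In the classical types put

$$T_k=T\prod_{j>k}\frac{e^{\gamma_j}-1}{e^{[\![\gamma_j]\!]}-1}\qquad(0\le k\le d).$$

For $k=0$ this is the function $T_0$ already defined, and $T_d=T$. Fix $k\ge1$, and write $\gamma=\gamma_k=\xi_a-\xi_b$ and $h=h_\gamma$. It suffices to show that $\mathcal A_WT_k=h\,\mathcal A_WT_{k-1}$.

The arcs in $[a,b]$ are all among $\gamma_1,\dots,\gamma_k$. Write them as $\pm(u_i-v_i)$ for $1\le i\le h$, where the letters $u_i$ have the same sign as $\xi_a$ and $u_1-v_1=\gamma$. Put $z_i=e^{u_i-v_i}-1$. Then

$$e^{[\![\gamma]\!]}=\prod_i(1+z_i),\qquad \prod_i\langle u_i-v_i\rangle=e^{-[\![\gamma]\!]/2}\,z_1\cdots z_h .$$

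Let $G=\mathfrak S_h\times\mathfrak S_h\subset W$ be the group permuting the $u_i$ and the $v_i$. It fixes $\nu$ by Lemma 1, since $r_i$ is constant on $[a,b]$. It fixes $[\![\gamma]\!]$. Because arcs do not cross, it also fixes $\beta$ and $[\![\beta]\!]$ for every arc $\beta\in S$ not contained in $[a,b]$. Hence there is a $G$-invariant function $U$ with

$$
T_{k-1}=\frac{U}{z_2\cdots z_h},\qquad
T_k=U\,\frac{\prod_i(1+z_i)-1}{z_1\cdots z_h}
=\sum_{\emptyset\ne I\subseteq\{1,\dots,h\}}\frac{U}{\prod_{i\notin I}z_i}.
$$

If $I$ contains two indices $i\ne j$, its term is fixed by the transposition $(u_i\,u_j)$. This transposition has $\operatorname{sgn}'=-1$, so $\mathcal A_W$ kills the term.

The term with $I=\{1\}$ is $T_{k-1}$. The term with $I=\{i\}$ is its image under $(u_1\,u_i)(v_1\,v_i)$, which has $\operatorname{sgn}'=1$. Therefore $\mathcal A_WT_k=h\,\mathcal A_WT_{k-1}$. ∎

This proves (1) and (2).

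### 2.5. A diagram with positive exponents

In the classical types, read the letters from left to right, keeping a stack. If the current letter and the top of the stack have opposite signs, join them by an arc and pop the stack. Otherwise push the current letter.

The letters on the stack always have a common sign. So exactly $r$ letters remain at the end, and we obtain an arc diagram. If $\beta$ lies under $\gamma$, their left ends were on the stack together and thus have the same sign. Hence $[\![\gamma]\!]=\sum_{\beta\le\gamma}\beta\in\mathbb Z_{\ge0}\Delta^+$.

For $F(4)$ and $G(3)$ we only need a simple isotropic root. Take a positive isotropic root of least height. If it were not simple, it would be a sum of two non-isotropic positive roots, necessarily $\delta$ and some $u\in\Omega$. Then one of $\pm(\delta-u)$ would be a positive isotropic root of smaller height.

The proof of the theorem is complete. ∎

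## 3. The wording in the introduction of [GKMP]

This section is not used in the proof above.

### 3.1. The recursively defined sets

Definition 1.1 of [GKMP] builds a class $\mathcal S(\Delta^+)$ recursively. One picks mutually orthogonal isotropic simple roots, passes to the positive roots orthogonal to and distinct from them, and repeats. The roots may be picked one at a time. Every arc diagram arises in this way, by picking $\gamma_1,\gamma_2,\dots$ in turn. For $F(4)$ and $G(3)$ the two definitions coincide.

Conversely, in the classical types each step deletes two adjacent letters $\xi_a,\xi_b$ of opposite signs. The root picked is $\xi_a-\xi_b$, with one exception. In the last two rows of the table it may be $\xi_a+\xi_b$, provided that $\xi_b$ is the last remaining letter and $2\xi_b$ is not a root.

So every member of $\mathcal S(\Delta^+)$ has the form $\tau S$, where $S$ is an arc diagram and $\tau$ negates some such letters $\xi_b$. The letters after each such $\xi_b$ are matched among themselves, so (4) gives

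$$(\rho,\xi_b)=c+s_b/2=0 .$$

Thus $\tau$ fixes $\rho$. It normalizes $W$ and preserves $\operatorname{sgn}'$. It also fixes $\mathcal D$, because no multiple of $\xi_b$ is a root and

$$\langle\xi_i-\xi_j\rangle\langle\xi_i+\xi_j\rangle=(e^{\xi_i}+e^{-\xi_i})-(e^{\xi_j}+e^{-\xi_j}).$$

Applying $\tau$ to (2), and then the parity automorphism as in §2.1, gives the following.

**Corollary.** *Identities (1) and (2) hold for every set $\tau S\in\mathcal S(\Delta^+)$, with $[\![\tau\gamma]\!]:=\tau[\![\gamma]\!]$ and $h_{\tau\gamma}:=h_\gamma$.*

### 3.2. Why the conventions matter

The introduction of [GKMP] uses the factor $(\operatorname{ht}\gamma+1)/2$ for all these sets. It also gives $\beta\le\gamma$ the sign $+$ in $[\![\gamma]\!]$ exactly when $\gamma-\beta$ lies in the even root lattice. This agrees with our conventions for $gl$, in defect one, and for the diagrams of §2.5. In general it cannot be taken literally, as two examples in the last row of the table show.

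*The constant.* Take $osp(4|4)$ with signs $+,-,+,-$, so that $\rho=0$. Take $\beta=\xi_3-\xi_4$ and $\gamma=\xi_1+\xi_2$, and put $p=e^{-\beta}$, $q=e^{-\gamma}$. The literal reading gives $[\![\gamma]\!]=\beta+\gamma$, $\operatorname{ht}\gamma=5$ and $C=4/3$. Now

$$
\frac1{(1-p)(1-q)}=\frac1{(1-p)(1-pq)}+\frac1{(1-q)(1-pq)}-\frac1{1-pq}.
$$

By the corollary, $\mathcal A_W$ sends the left side to $4\mathcal D$. The first two terms on the right are exchanged by $s_{\xi_1-\xi_3}s_{\xi_2+\xi_4}$, and the third is fixed by $s_{\xi_1-\xi_3}$. So the literal right side of (2) equals $2\mathcal D$, not $\frac43\mathcal D$.

*The signs.* Take $osp(6|6)$ with signs $-,+,-,+,-,+$. Take the arcs $\gamma_i=u_i-v_i$, where

$$(u_1,u_2,u_3)=(\xi_2,\xi_4,-\xi_6),\qquad (v_1,v_2,v_3)=(\xi_3,\xi_5,-\xi_1).$$

The literal reading gives $[\![\gamma_3]\!]=\eta:=\gamma_1+\gamma_2+\gamma_3$, and (4) gives $\rho=\eta-2\gamma_3$. We have $-\eta\notin W\eta$, and the stabilizer of $\eta$ is the group permuting the $u_i$ and the $v_i$.

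Multiply the literal right side of (2) by $1-e^{-\eta}$ and set $e^\eta=1$. Then multiply by $1-e^{-\gamma_1}$ and set $e^{\gamma_1}=1$. The result is

$$
2\varphi(u_2-v_2)-2\varphi(u_2-v_3)\neq0,\qquad
\varphi(x)=\frac{e^{2x}}{1-e^{-x}}+\frac{e^{-2x}}{1-e^{x}}=\sum_{k=-2}^{2}e^{kx}.
$$

So that sum has a pole along $e^\eta=1$, whereas $\mathcal D$ has none.

## References

[CHR] M. Chmutov, C. Hoyt, S. Reif, *Kac–Wakimoto character formula for the general linear Lie superalgebra*, arXiv:1310.3798.

[G] M. Gorelik, *Weyl denominator identity for finite-dimensional Lie superalgebras*, arXiv:0905.1181.

[GKMP] M. Gorelik, V. G. Kac, P. Möseneder Frajria, P. Papi, *Denominator identities for finite-dimensional Lie superalgebras and Howe duality for compact dual pairs*, Japan. J. Math. 7 (2012), 41–134; arXiv:1102.3785. Numbering and wording refer to the arXiv version.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

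[HR] C. Hoyt, S. Reif, *Grothendieck rings for Lie superalgebras and the Duflo–Serganova functor*, arXiv:1612.05815.

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[KW] V. G. Kac, M. Wakimoto, *Integrable highest weight modules over affine superalgebras and number theory*, in: Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994, 415–456.

[MV] E. M. Moens, J. Van der Jeugt, *A determinantal formula for supersymmetric Schur polynomials*, J. Algebraic Combin. 17 (2003), 283–307.
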